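\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\vr}{\varrho}
\newcommand{\lb}[1]{\mathsf{#1}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mix}{mix}

\begin{document}

\title[An ergodic phase without spectral gap]{A kinetically constrained spin model with an ergodic phase of zero spectral gap}
\author{Claude}
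\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinetically constrained spin models (KCSM) are Glauber dynamics on $\Z^d$ in which a site can be updated only if suitable sites around it are empty. They are ergodic when the density $q$ of vacancies exceeds the threshold $q_c$ of a bootstrap percolation model. Cancrini, Martinelli, Roberto and Toninelli proved that the spectral gap is positive under a finite size condition, which holds for all $q>q_c$ in the classical examples. It was later conjectured that every KCSM has a positive gap for all $q>q_c$. We disprove this. In every sufficiently high dimension we construct a translation invariant, finite range KCSM with an interval of densities above $q_c$ on which: i) the tail of the bootstrap emptying time lies between two power laws; ii) the process is mixing but has zero spectral gap; iii) the persistence function decays no faster than a power. The interval can be placed around any prescribed density. The planar case remains open.
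\end{abstract}

\maketitle

\section{Introduction}

In a kinetically constrained spin model (KCSM) each site of $\Z^d$ attempts, at rate one, to replace its occupation variable by a new one, which is empty with probability $q=1-p$. The attempt succeeds only if a prescribed pattern of vacancies is present around the site. The Bernoulli product measure $\mu$ is reversible, so the statics are trivial, while the dynamics can be very slow. For this reason KCSM serve as models of the glass transition; see \cite{HT} for the physical background and the mathematical theory.

Cancrini, Martinelli, Roberto and Toninelli \cite{CMRT} identified the ergodicity threshold $q_c$ with the threshold of the bootstrap percolation process that empties a site whenever its constraint allows. Their main theorem gives a positive spectral gap under a finite size condition on that process. They obtained a positive gap for all $q>q_c$ in the East, Fredrickson--Andersen, Modified Basic and North-East models. For these models this excludes a second critical point, above $q_c$, at which the gap vanishes.

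The natural completion of their theorem would be to replace the finite size condition by $q>q_c$. Hartarsky \cite[Theorem 3.7]{H21}, working in $\Z^2$, showed that the threshold for a positive gap is the threshold $\tilde q_c$ for exponential decay in bootstrap percolation; see \cite{HT} for general $d$. He conjectured that $\tilde q_c=q_c$ for all constraints \cite[Conjecture 8.1]{H21}, extending a question of Schonmann \cite{Sch} on nearest neighbor constraints. In \cite{H22} he considered the problem in arbitrary dimension and proved the equality for \emph{oriented} models, whose constraints involve only sites in an open half-space. The recent result of Chleboun \cite{Ch} on linear mixing times covers the whole ergodic regime of oriented models by way of this equality. It also holds for the Spiral model \cite{TB}.

We show that the equality fails in general. In section \ref{sec:main} we state that, in high dimension, there is a KCSM with a whole interval of densities on which the bootstrap process empties every site, but only at a polynomial rate. We deduce that on this interval the KCSM is ergodic and has zero gap. Thus the second critical point does occur, and the hypothesis of the main theorem of \cite{CMRT} cannot be weakened to ergodicity.

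The model is built in section \ref{sec:aux}. Informally, a rare pattern of particles, called a seed, keeps alive a large and very thin cross made of two arms, each of about half the dimension of the space. Crosses are sparse, but each one meets many others, so that they form a network which can carry and process signals. This network is programmed to build the crosses of the next level, around seeds made of $K$ seeds of the previous level. A cross survives only as long as a cross of the next level uses it. The relative positions of the $K$ seeds are prescribed exactly, so no entropy is gained from one level to the next. The density of seeds on scale $r$ is therefore a power of $r$ whose exponent depends on $p$ but hardly on the level, and all $p$ for which the exponent lies in a certain window behave alike. Section \ref{sec:upper} shows that sparseness forces every site to be emptied, despite the interference between crosses. Section \ref{sec:lower} shows that large crosses exist with polynomial probability.

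Several tools are borrowed. A hierarchy of noisy systems, each simulating the next, is the idea of G\'acs \cite{G}. The use of Kleene's recursion theorem to describe a hierarchy with growing scale ratios by one finite rule follows Durand, Romashchenko and Shen \cite{DRS}. Step 1 in the proof of Proposition \ref{prop:sound} is a variant of the rectangle process of Aizenman and Lebowitz \cite{AL}. Computation has been embedded in non-monotone freezing automata in \cite{STT}, and an uncomputability result for bootstrap percolation was announced by Balister, Bollob\'as, Morris and Smith (see the references in \cite{HM}).

\section{The models}

\subsection{Setting and notation}
We identify a configuration with its set $\eta\subset\Z^d$ of occupied sites. Under $\mu$, sites belong to $\eta$ independently with probability $p=1-q$. All distances refer to the sup-norm $\|\cdot\|$. We write $B(x,a)$ for the closed ball in $\Z^d$, $B(a)=B(0,a)$, and $X\ominus Q=\{x:\ x+Q\subset X\}$.

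A KCSM is specified by its \emph{influence class} $\cC$, a finite non-empty collection of finite non-empty subsets of $\Z^d\setminus\{0\}$. A site $x$ is \emph{blocked} in $\eta$ if $\eta$ meets $x+A$ for every $A\in\cC$. Let $c_x$ be the indicator that $x$ is not blocked. At the rings of independent rate one Poisson clocks, a site which is not blocked is resampled according to $\mu$. The generator $\cL$ has Dirichlet form $\mathcal D(f)=\sum_x\mu(c_x\Var_x f)$.

\subsection{Quantities of interest}
The spectral gap is $\gap(\cL)=\inf \mathcal D(f)/\Var(f)$, taken over non-constant $f$. The persistence function $F(t)$ is the probability that, in the stationary process, the variable at the origin does not change up to time $t$. We set $q_c=\inf\{q:\ 0\text{ is a simple eigenvalue of }\cL\}$.

The \emph{bootstrap map} removes from $\eta$ all its sites which are not blocked. Let $\tau_x$ be the number of iterations needed to empty $x$, and $\tau=\tau_0$. It is an increasing function of $\eta$. We use two results of \cite{CMRT} (Proposition 2.4 and Theorem 3.6 of the arXiv version).
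\begin{enumerate}[(A)]
\item $q_c=\inf\{q:\ \mu(\tau<\infty)=1\}$. For $q>q_c$, $0$ is a simple eigenvalue of $\cL$; equivalently, $e^{t\cL}f\to\mu(f)$ in $L^2(\mu)$ for all $f\in L^2(\mu)$.
\item If $\gap(\cL)>0$, then $F(t)$ decays exponentially.
\end{enumerate}

\section{Main results}\label{sec:main}

\begin{Theorem}\label{thm:main}
Let $d>8\cdot10^6$ and $p_0\in(0,1)$. There exist a KCSM on $\Z^d$ and constants $c,C>0$ such that, for all $p\in[p_0^{1.01},p_0^{0.99}]$ and all $t\ge1$,
\begin{equation}\label{eq:main}
c\,t^{-C}\le\mu(\tau>t)\le C\,t^{-c}.
\end{equation}
\end{Theorem}

\begin{Corollary}\label{cor:gap}
For this KCSM and every $p\in(p_0^{1.01},p_0^{0.99})$ we have $q>q_c$, so that $\mu$ is mixing for the process. Nevertheless $F(t)\ge c't^{-C}$ for some $c'>0$ and all $t\ge1$, and $\gap(\cL)=0$.
\end{Corollary}

\begin{proof}
The upper bound in \eqref{eq:main} and (A) give $q_c\le1-p_0^{0.99}<q$.

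Suppose that $\cC$ consists of subsets of $B(\ell)$. If $\tau_x>k\ge1$, then each $x+A$, $A\in\cC$, contains a site $y$ with $\tau_y>k-1$. Such a site is initially occupied, and one of them must be updated before $x$ can be. Hence, if $\tau>k$, the origin can be updated by time $t$ only if $k$ clocks ring in chronological order, before time $t$, along a path with steps at most $\ell$ ending at the origin. This has probability at most $(2\ell+1)^{dk}t^k/k!$, which is below $1/2$ for $k=\lceil C't\rceil$ with $C'$ large. Thus $F(t)\ge\frac12\mu(\tau>\lceil C't\rceil)$, and we conclude by \eqref{eq:main} and (B).
\end{proof}

It is enough to prove Theorem \ref{thm:main} for $d=8\cdot10^6+1$, since the constraint can ignore further coordinates. By monotonicity it is enough to prove the upper bound for $p=p_0^{0.99}$ and the lower bound for $p=p_0^{1.01}$.

\section{A hierarchy of auxiliary models}\label{sec:aux}

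\subsection{Scales, arms and networks}
Fix
\[
K=1000,\quad n=4K^2,\quad d=2n+1,\quad M=2d,\quad N=60K^2,\quad m=5^dN .
\]
Let $r_{-1}$ be a power of $10^{100}$ and $r_j=r_{j-1}^K$ for $j\ge0$. We take $r_{-1}$ large in terms of $p_0$ and of the machine of Lemma \ref{lem:machine}, and use this without further mention. At \emph{level} $j\ge0$ we write
\begin{gather*}
r=r_j,\quad \vr=r_{j-1}=r^{0.001},\quad w=\vr^4,\quad R=r\vr^3,\quad L=\vr/1000,\quad D=r^{0.96},\\
Q=\{0\}\cup\{100Le_i:\ 1\le i<K\},\qquad \cA=\{0,\dots,\vr-1\}^n .
\end{gather*}
A subscript indicates the level when necessary.

Coordinates are numbered from $0$ to $2n$, and $z=(z_0,z',z'')$ with $z',z''\in\Z^n$. We call $z_0$ the \emph{height}. The \emph{input arm} and the \emph{output arm} are
\begin{align*}
A^I&=\{z:\ |z_0|\le2r\vr,\ \|z'\|\le2r,\ \|z''\|\le w\},\\
A^O&=\{z:\ |z_0|\le2r\vr,\ \|z'\|\le w,\ \|z''\|\le2r\}.
\end{align*}
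Their \emph{thin} coordinates are $\pi_Iz=z''$ and $\pi_Oz=z'$. For $\kappa\in\{I,O\}$ let $A^\kappa_i$ be the projection of $A^\kappa$ on the $i$-th axis. For $a\in\cA$ define the \emph{slice}
\[
A^\kappa(a)=\{z\in A^\kappa:\ \|\pi_\kappa z-\vr^3a\|\le\vr^2\}.
\]
Distinct slices of an arm are more than $\vr^3/2$ apart, and their union is a product set. Finally, with $\nu=r^{0.93}$, define for $0\le g<m$
\[
V_g=\{u\in\Z:\ (u\bmod 4m\nu)\in[4g\nu,(4g+3)\nu)\}.
\]

The \emph{network} of level $j$ has the elements of $\cA_j$ as its \emph{labels}. The label $0$ is denoted by $\star$. Certain other labels, written $\lb s(i,\zeta)$ with $0\le i\le 2n$ and $|\zeta|\le D_j$, are called \emph{sensors}. Each label $b$ has $M$ \emph{tests}
\[
E_j(b,k)\subset B(r_j)\times\cA_j,\qquad 1\le k\le M,
\]
which are empty if $b$ is a sensor. A \emph{state} is a set $\cF\subset\Z^d\times\cA_j$, and $y$ \emph{carries} $a$ if $(y,a)\in\cF$. A site $y+v$ is a \emph{witness} at $y$ for a test $E$ if it carries a label $a$ with $(v,a)\in E$. If $y$ carries a label whose first two entries are $(i,\zeta)$, we say that this label \emph{points at} the integer $y_i-\zeta$.

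The intended meaning is that a label persists only if all its tests have witnesses, and that a sensor persists only if it points at the $i$-th coordinate of a nearby seed of the next level.

\subsection{The tests}
Fix $j\ge1$. We define the network of level $j-1$, which has range $\vr$. In this subsection $r,\vr,D,Q,A^\kappa,V_g$ refer to level $j$. A test is described by naming its witnesses at a site $y$. A \emph{neighbor} of $y$ is a site of $B(y,\vr/10^4)$. We use three phrases.
\begin{itemize}
\item ``\emph{Sees} $a$'' is the test whose witnesses are the neighbors carrying $a$ (or any label of the indicated form).
\item For $\kappa\in\{I,O,B\}$, ``\emph{the $i$-th $\kappa$-coordinate is in} $J$'' is the test whose witnesses are the neighbors carrying a label $\lb f_\kappa(i,\cdot,\cdot)$ which points at an element of $y_i-J$.
\item ``\emph{Is in a $\kappa$-slice}'' stands for $d$ tests: for each $i$, the $i$-th $\kappa$-coordinate is in the $i$-th projection of $\bigcup_aA^\kappa(a)$.
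\end{itemize}
Apart from the sensors, the labels and their tests are as follows. The \emph{counter} $h$ ranges over $0,\dots,r\vr$ unless stated otherwise.

\smallskip\noindent\textbf{[1] Being in use.} The label $\star$ sees some $\lb f_\kappa$ with $\kappa\in\{I,O,B\}$.

\smallskip\noindent\textbf{[2] Position relative to a seed.} These are $\lb f_\kappa(i,\zeta,h)$ with $\kappa\in\{I,O\}$ and $\zeta\in A_i^\kappa$.
\begin{itemize}
\item $h=0$: a neighbor carries a sensor $\lb s(i,\cdot)$ pointing at $y_i-\zeta$; sees some $\lb{out}$.
\item $h\ge1$: the $i$-th $\kappa$-coordinate is $\zeta$; for each $l$, the $l$-th $\kappa$-coordinate is in $A_l^\kappa$. In these $d+1$ tests only labels with counter less than $h$ are accepted.
\end{itemize}

\noindent\textbf{[3] Detecting the next seed.}
\begin{itemize}
\item $\lb p(i,\zeta)$, $|\zeta|\le\vr^{0.96}$: for each $u\in Q$, a neighbor of $y+u$ carries a sensor $\lb s(i,\cdot)$ pointing at $y_i-\zeta+u_i$.
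\item $\lb f_B(i,\zeta,0)$, $|\zeta|\le2D$: a neighbor carries some $\lb p(i,\cdot)$ pointing at $y_i-\zeta$; for each $l\ne i$, sees some $\lb p(l,\cdot)$.
\item $\lb f_B(i,\zeta,h)$, $|\zeta|\le2D$, $1\le h\le D$: the $i$-th $B$-coordinate is $\zeta$, where only counters less than $h$ are accepted.
\item $\lb{read}(i,\zeta,\xi)$, $|\zeta|\le D$, $|\xi|\le2D$: the $i$-th $I$-coordinate is $\xi$; the $i$-th $B$-coordinate is $\xi+\zeta$; for each $l$, the $l$-th $I$-coordinate is in the $l$-th projection of $A^I(b)\cap B(2D)$, where $b\in\cA_j$ is the sensor $\lb s(i,\zeta)$ of level $j$.
\end{itemize}

\noindent\textbf{[4] Computing.} Let $\lb M$ be a deterministic one-tape Turing machine, to be chosen below. For $k\le M$, $v\in B(R)$ and $a,b\in\cA_j$, the \emph{word} $[k,v,a,b]$ consists of $r$ and $k$, followed by $d$ fields of a fixed length $O(\log r)$. Field $i$ holds $v_i$, together with $a_i$ if $1\le i\le n$, or $b_{i-n}$ if $i>n$. Consider the space-time diagram of $\lb M$, with rows $t$ and cells $u$ in $[0,\vr^{1/2})$. Its symbols record the tape and the head, and each symbol is a function of three symbols in the previous row.
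\begin{itemize}
\item $\lb{pair}(i,\zeta,\bar\zeta)$, $\zeta\in A^I_i$, $\bar\zeta\in A^O_i$: the $i$-th $I$-coordinate is $\zeta$; the $i$-th $O$-coordinate is $\bar\zeta$. This label \emph{proposes} for field $i$ the content $v_i=\zeta-\bar\zeta$, with $a_i$ or $b_{i-n}$ equal to the element of $\{0,\dots,\vr-1\}$ nearest to $\bar\zeta/\vr^3$ or $\zeta/\vr^3$ respectively.
\item $\lb{tab}(k,0,u,\gamma)$, of \emph{value} $\gamma$: sees a label $\lb{pair}$ whose proposal puts $\gamma$ in cell $u$ of the initial row. If $u$ lies outside the $d$ fields, the label exists only for the correct $\gamma$ and any $\lb{pair}$ is accepted.
\item $\lb{tab}(k,t,u,\gamma_{-1},\gamma_0,\gamma_1)$, $t\ge1$, whose value is the symbol produced by $\gamma_{-1},\gamma_0,\gamma_1$: for each $\epsilon\in\{-1,0,1\}$, sees a label $\lb{tab}(k,t-1,u+\epsilon,\dots)$ of value $\gamma_\epsilon$. If $u+\epsilon$ is outside the diagram, $\gamma_\epsilon$ is blank and the test is omitted.
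\end{itemize}

\noindent\textbf{[5] Input.} The labels $\lb{in}(k,g,h)$, with $k\le M$ and $g<m$, require being in an $I$-slice, and moreover:
\begin{itemize}
\item $h=0$: the $I$-coordinate of index $1$ is in $V_g$; sees some $\lb{out}$; sees some $\lb{tab}(k,\dots)$ whose value contains the accepting state.
\item $h\ge1$: sees either some $\lb{in}(k,g,h')$ with $h'<h$ or some $\lb{read}$ (one test).
\end{itemize}

\noindent\textbf{[6] Output.} Enumerate the pairs $(k,g)$ as $(k_e,g_e)$, $1\le e\le Mm$.
\begin{itemize}
\item $\lb{all}(e)$: sees some $\lb{in}(k_e,g_e,\cdot)$; if $e>1$, sees $\lb{all}(e-1)$.
\item $\lb{diag}(l,\xi)$, $1\le l\le n$, $0\le\xi<\vr$: the $O$-coordinates of indices $l$ and $n+l$ are each within $\vr^2$ of $\vr^3\xi$.
\item $\lb{out}(0)$: is in an $O$-slice; sees $\lb{all}(Mm)$; for each $l$, sees some $\lb{diag}(l,\cdot)$.
\item $\lb{out}(h)$, $h\ge1$: is in an $O$-slice; sees some $\lb{out}(h')$ with $h'<h$.
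\end{itemize}

Every label has at most $M$ tests, and we repeat tests to have exactly $M$. A label consists of a type, from a finite set independent of $j$, and at most two integers of absolute value at most $2r\vr$. So there are $O(\vr^{2K+2})$ labels, while $|\cA_{j-1}|=\vr^{4K}$. We identify them with elements of $\cA_{j-1}$ by writing these data in fixed decimal positions, with $\star$ coded by $0$. Unused elements of $\cA_{j-1}$ get empty tests.

\begin{Lemma}\label{lem:machine}
The machine $\lb M$ can be chosen so that, for every $j\ge1$, it halts on $[k,v,a,b]$ in fewer than $r_{j-1}^{1/2}$ steps and accepts if and only if $(v,a)\in E_j(b,k)$.
\end{Lemma}

\begin{proof}
Suppose we are given the word and the description of any machine. To decide whether $(v,a)\in E_j(b,k)$ in the network built from that machine, we decode two labels and perform a bounded number of arithmetic operations on integers with $O(\log r_j)$ digits and of look-ups in the transition table. The machine itself is never run. Hence one algorithm does this, in time polynomial in $\log r_j$ for each fixed description. By Kleene's recursion theorem (see \cite[Section 6.1]{Sip}) there is a machine $\lb M$ which first writes its own description and then runs this algorithm. It does not depend on $r_{-1}$, and its running time is polynomial in $\log r_j=K\log r_{j-1}$.
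\end{proof}

\subsection{The constraints}
We now work at level $0$. Let $s=\lceil0.87\,d\log r_0/\log(1/p_0)\rceil$ and
\[
P=\{ue_1+u^2e_2:\ 1\le u\le s\},\qquad G_a=\{(u,\vr^3a,0):\ 1\le u\le\vr\}\quad(a\in\cA_0).
\]
These are pairwise disjoint subsets of $B(w)$, and $|P\cap(P+v)|\le1$ for $v\neq0$.

Given $\eta$, call $x$ a \emph{node} if $x+P\subset\eta$. The pair $(x,a)$ is \emph{lit} if $x$ is a node and $\eta$ meets $x+G_a$. The pair $(x,b)$ is \emph{supported} if either
\begin{itemize}
\item $b$ is not a sensor and, for all $k$ and $g$, there is a lit pair $(x+v,a)$ with $(v,a)\in E_0(b,k)$ and $v_1\in V_g$; or
\item $b=\lb s(i,\zeta)$ and there is $X\in B(x,D)$ with $X_i=x_i-\zeta$ such that all points of $X+Q$ are nodes.
\end{itemize}

\begin{definition}\label{def:model}
A site $z$ is blocked in $\eta$ if both of the following hold in $\eta\cup\{z\}$.
\begin{enumerate}[(a)]
\item Some occupied site of $B(z,r_0)$ is strictly higher than $z$.
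\item There is $x$ with $(x,\star)$ lit such that either $z\in x+P$, or $z\in x+G_b$ for some $b$ with $(x,b)$ supported.
\end{enumerate}
\end{definition}

This condition is translation invariant and increasing in $\eta$, and it depends only on $\eta$ in $B(z,2r_0)\setminus\{z\}$. So it is given by the class $\cC$ of all $A\subset B(2r_0)\setminus\{0\}$ such that $0$ is not blocked in $\Z^d\setminus A$. This class is non-empty by (a). It does not contain $\emptyset$, because blocked sites are exhibited in section \ref{sec:lower}.

\section{Proof of the upper bound}\label{sec:upper}

In this section $p=p_0^{0.99}$, so that $p^s\le r_0^{-0.86d}$.

\subsection{Seeds and faults}
Coordinates are transmitted separately, so nearby seeds can be confused with one another. To account for this, let $\mix_a(X)$ be the set of $x$ such that for each $i$ some $\bar x\in X\cap B(x,a)$ has $\bar x_i=x_i$. At level $j$ put
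\[
\Lambda^\kappa=\{z\in B(10R):\ \|\pi_\kappa z\|\le\vr^6\},\qquad\Lambda=\Lambda^I\cup\Lambda^O,\qquad\text{so that }|\Lambda|\le r^{0.51d}.
\]

We define sets $Y_j$ of \emph{seeds} and $\Phi_j$ of \emph{faults} recursively. Let $Y_0=\eta\ominus P$, and let $\Phi_0$ be a given set, which is empty in all probability estimates. A \emph{source} of level $j$ is a point of $Y_j\cup\Phi_j$. A \emph{defect} is either a single fault, or a pair of distinct sources whose difference is in $\Lambda$. A source is \emph{bad} if it belongs to a defect, and \emph{good} otherwise. Thus a good source $x$ is not a fault and is the only source in $x+\Lambda$. Set
\begin{align*}
Y_{j+1}&=\bigl(\mix_L(Y_j)\ominus Q\bigr)\cup\bigl(\Phi_j+B(r^{0.97})\bigr),\\
\Phi_{j+1}&=\{x:\ B(x,100R)\text{ contains $N$ defects at mutual distances}>\vr^3\}.
\end{align*}
Say that a random set has \emph{radius} $a$ if the data $(\eta,\Phi_0)$ in $B(x,a)$ determine whether it contains $x$. By induction, $Y_j$ has radius $L_j/10$ and $\Phi_j$ has radius $r_{j-1}^2$.

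\begin{Lemma}\label{lem:rare}
At every level, $\mu(0\in Y_j)\le r^{-0.85d}$, and the expected number of defects in $B(10^5R)$ is at most $r^{-d/20}$.
\end{Lemma}

\begin{proof}
Let $Z_j=\mix_{4L}(Y_j)\supset Y_j$. We show by induction that
\begin{gather*}
\alpha_j:=\mu(0\in Z_j)\le\tfrac12r^{-0.85d},\qquad
\beta_j:=\sup_{x\ne y}\mu(x,y\in Z_j)\le\tfrac12r^{-1.6d},\\
\phi_j:=\mu(0\in\Phi_j)\le r^{-3Kd}.
\end{gather*}
These bounds imply the lemma at level $j$, because the expected number of defects is at most $r^{1.01d}\bigl(\phi_j+|\Lambda|(\beta_j+2\phi_j)\bigr)$.

Two distinct sites are both in $Y_0$ with probability at most $p^{2s-1}$. Hence $\alpha_0\le p^s+\vr^{2d}p^{2s-1}$ and $\beta_0\le\vr^{2d}p^{2s-1}$, which settles $j=0$.

Assume the bounds at level $j$. Defects at mutual distances more than $\vr^3$ occur independently, so $\phi_{j+1}\le r^{-dN/20}=r_{j+1}^{-3Kd}$. Let $Y'=\mix_L(Y_j)\ominus Q$. Let $\Gamma$ be the set of $x$ such that $B(x,r)$ contains a fault of level $j$, or two points of $Y'$ more than $3L$ apart. We claim that
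\begin{equation}\label{eq:noloss}
Z_{j+1}\subset(Z_j\ominus Q)\cup\Gamma .
\end{equation}
Let $x\in Z_{j+1}\setminus\Gamma$, and choose $x^{(i)}\in Y_{j+1}\cap B(x,4L_{j+1})$ with $x^{(i)}_i=x_i$. Since $4L_{j+1}+r^{0.97}<r$, these points are in $Y'$ and within $3L$ of each other. Each coordinate of $x$ is a coordinate of one of them, so they are also within $3L$ of $x$. For $u\in Q$ we have $x^{(i)}+u\in\mix_L(Y_j)$. Thus some seed within $4L$ of $x+u$ has $i$-th coordinate $x_i+u_i$. This proves \eqref{eq:noloss}.

The differences $u-\bar u$ of distinct points of $Q$ are distinct non-zero elements of $100L\Z^d$. Consequently, if $a\in\{3,10\}$ and $\|x-y\|>aL$, then $(x+Q)\cup(y+Q)$ contains $2K-1$ points at mutual distances more than $aL$. The sets $\mix_L(Y_j)\subset Z_j$ have radii $1.1L$ and $4.1L$ respectively. Taking $a=3$ we get
\[
\gamma:=\mu(0\in\Gamma)\le(3r)^d\phi_j+(3r)^{2d}\alpha_j^{2K-1}\le r_{j+1}^{-1.69d}.
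\]
By \eqref{eq:noloss} and independence,
\[
\alpha_{j+1}\le\alpha_j^K+\gamma,\qquad\beta_{j+1}\le\max\bigl(\beta_j^K,\alpha_j^{2K-1}\bigr)+2\gamma,
\]
where the two terms of the maximum correspond to $\|x-y\|\le10L$ and $\|x-y\|>10L$. This closes the induction.
\end{proof}

\begin{Lemma}\label{lem:cover}
If $x\notin\Phi_{j+1}$, the bad sources of level $j$ in $B(x,50R)$ can be covered by fewer than $m$ balls of radius $\vr^3$. In particular there is $g$ such that none of these sources $\bar x$ has $\bar x_1$ within $\vr^6$ of $x_1+V_g$.
\end{Lemma}

\begin{proof}
Take a maximal family of defects in $B(x,100R)$ at mutual distances more than $\vr^3$, and let $\Pi$ be their union, so $|\Pi|<2N$. Every defect in this ball has a point within $\vr^3$ of $\Pi$. Let $U$ be the set of bad sources in $B(x,50R)$ at distance more than $\vr^3$ from $\Pi$. Then $U$ contains no defect, and each point of $U$ forms a defect with a point within $\vr^3$ of $\Pi$. So $U$ is covered by the boxes $z+\Lambda^\kappa+\Lambda^\kappa$ with $z\in\Pi$ and $\kappa\in\{I,O\}$. Cutting each side in four, we see that such a box contains at most $4^d$ points of $U$. Hence $|\Pi|+|U|<m$. The last claim follows because the $m$ sets $V_g$ are at least $r^{0.93}$ apart.
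\end{proof}

\subsection{Decoding a blocked set}
This subsection is deterministic. Let $S\subset\eta$ be such that every site of $S\setminus\Phi_0$ is blocked in $S$. Define states $\cF_j$ as follows. The state $\cF_0$ consists of the pairs $(x,a)$ which are lit in $S$ and have $x$ good. For $j\ge1$, $(x,a)\in\cF_j$ if $x$ is a good source of level $j$ and some site of $x+A^O(a)$ carries a label $\lb{out}$ in $\cF_{j-1}$.

\begin{definition}
The state $\cF_j$ is \emph{sound} at $x$ if every test of every non-sensor label carried by $x$ has a witness at $x$, and every sensor $\lb s(i,\zeta)$ carried by $x$ points at $X_i$ for some $X\in Y_{j+1}\cap B(x,r^{0.97})$.
\end{definition}

\begin{Proposition}\label{prop:sound}
\begin{enumerate}[(i)]
\item $\cF_j$ is sound at every site outside $\Phi_{j+1}$.
\item Let $j\ge1$ and $(y,\star)\in\cF_{j-1}$. If $B(y,150R)$ contains no bad source of level $j$ and no point of $Y_{j+1}$, then there are $x$ and $\kappa$ with $(x,\star)\in\cF_j$, $\|y-x\|\le2R$ and $\|\pi_\kappa(y-x)\|\le2\vr^5$.
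\end{enumerate}
\end{Proposition}

\begin{proof}
Let $j=0$, $(x,b)\in\cF_0$ and $x\notin\Phi_1$. Take $z\in S\cap(x+G_b)$. Since $x$ is good, $z$ is not a fault and $x$ is the only node within $w$ of $z$. So $z$ is blocked, and Definition \ref{def:model}(b) shows that $(x,b)$ is supported. If $b$ is a sensor we are done, since $Y_0\ominus Q\subset Y_1$. Otherwise, with $g$ as in Lemma \ref{lem:cover}, the lit pairs supporting $(x,b)$ with $v_1\in V_g$ lie at good nodes, and so give witnesses.

Now let $j\ge1$ and assume that $\cF_{j-1}$ is sound outside $\Phi_j$. Sources and faults are of level $j$, and ``carries'' refers to $\cF_{j-1}$. Fix $x^*\notin\Phi_{j+1}$.

\smallskip\noindent\emph{Step 1: confinement.} We claim that if $y\in B(x^*,10R)$ carries $\lb f_\kappa(i,\zeta,h)$ with $\kappa\in\{I,O\}$, then there is a source $x$ with $\|x-y\|\le R$ and $\|\pi_\kappa(x-y)\|\le\vr^5$ which is a fault or satisfies $x_i=y_i-\zeta$.

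By induction on $h$ we construct, for such a label at any $y\in B(x^*,20R-h\vr)$, a set $\cS\subset B(y,(h+1)\vr)$ of sources with three properties.
\begin{enumerate}[(a)]
\item $\cS$ contains a seed $x$ with $x_i=y_i-\zeta$, or a fault $x$ which, if $i$ is thin, satisfies $|x_i-(y_i-\zeta)|\le2w$.
\item For each thin $l$, the set $\bigcup_{x\in\cS}[x_l-4w,x_l+4w]$ is an interval containing $[y_l-w,y_l+w]$.
\item $\|\pi_\kappa(x-y)\|\le\vr^5$ for all $x\in\cS$.
\end{enumerate}
If $y$ is a fault, take $\cS=\{y\}$. Otherwise the tests have witnesses at $y$. If $h=0$, let $\cS$ consist of the neighbor carrying the sensor if that neighbor is a fault, and otherwise of the seed provided by soundness at that neighbor.

If $h\ge1$, let $\cS$ be the union of the sets attached to the $d+1$ witnesses. Property (a) is inherited from the first witness, which points at the same integer. For thin $l$, the witness of the test on coordinate $l$ points within $w$ of $y_l$. By (a) for this witness, some $x\in\cS$ has $|x_l-y_l|\le3w$. Moreover the intervals of all $d+1$ witnesses contain $y_l$. This gives (b). By (c) for the witnesses, any two points of $\cS$ differ by an element of $\Lambda^\kappa$. So $\cS$ is a single point or consists of bad sources. By Lemma \ref{lem:cover} the interval in (b) has length at most $10mw\le\vr^5$, which gives (c). The claim follows from (a) and (c), as $(h+1)\vr\le R$.

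\smallskip\noindent\emph{Step 2: zones.} For a good source $x\in B(x^*,5R)$, its \emph{$\kappa$-zone} is the set of $y$ with $\|y-x\|\le2R$ and $\|\pi_\kappa(y-x)\|\le2\vr^5$. The zone contains no fault, so $\cF_{j-1}$ is sound in it. By Step 1, every label $\lb f_\kappa(i,\cdot,\cdot)$ in the zone points at $x_i$. Thus, if the neighbors of $y$ lie in the zone, the test ``the $i$-th $\kappa$-coordinate is in $J$'' has a witness only if $y_i-x_i\in J$. This applies whenever $y$ is within $\vr^3$ of $x+A^\kappa$, or within $\vr^3$ of a site for which Step 1 has produced $x$.

\smallskip\noindent\emph{Step 3: the next seed.} We claim that if $y$ carries $\lb f_B(i,\zeta,h)$, then some $X\in Y_{j+1}\cap B(y,r^{0.97}/2)$ has $X_i=y_i-\zeta$. If this ball contains a fault, take $X=y-\zeta e_i$. Otherwise follow witnesses with decreasing counters to a site $\bar y\in B(y,D\vr)$ carrying a label $\lb f_B(i,\cdot,0)$ that points at $y_i-\zeta$. Its witnesses carry labels $\lb p(l,\cdot)$, one for each $l$. Let $X_l$ be the integer at which the $l$-th one points, so that $X_i=y_i-\zeta$ and $\|X-\bar y\|\le\vr/10^4+\vr^{0.96}$. For $u\in Q$, the tests of $\lb p(l,\cdot)$ and the soundness of sensors give a seed with $l$-th coordinate $X_l+u_l$ within $2\vr/10^4+\vr^{0.97}$ of $\bar y+u$. This seed is within $L$ of $X+u$. Hence $X\in\mix_L(Y_j)\ominus Q\subset Y_{j+1}$.

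\smallskip\noindent\emph{Step 4: proof of (i).} Let $x=x^*$ and $(x,b)\in\cF_j$. By Step 2, the labels $\lb{out}$ near $x+A^O$ lie in slices of this arm. Since slices are far apart, decreasing counters lead within $x+A^O(b)$ to a site $\bar y$ carrying $\lb{out}(0)$. The labels $\lb{diag}$ that it sees force $\|\pi_I(\bar y-x)-\vr^3b\|\le2\vr^2$. Following the labels $\lb{all}(e)$ we find, for each $(k,g)$, a label $\lb{in}(k,g,\cdot)$ within $Mm\vr$ of $\bar y$. By Step 2 it lies in $x+A^I(b)$.

Take $g$ from Lemma \ref{lem:cover} and any $k$, and follow decreasing counters within $x+A^I(b)$. There are two ways to stop.

Suppose first that we reach a site $y$ carrying $\lb{read}(i,\zeta,\xi)$. By Step 2, $b=\lb s(i,\zeta)$, $\|y-x\|\le2D$ and $\xi=y_i-x_i$. A neighbor of $y$ then carries a label $\lb f_B(i,\cdot,\cdot)$ pointing at $x_i-\zeta$. By Step 3, the sensor $b$ at $x$ satisfies the soundness condition.

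Suppose instead that we reach $y$ carrying $\lb{in}(k,g,0)$. Then $y_1-x_1\in V_g$, and a neighbor of $y$ carries a label $\lb{out}$, whose witnesses carry labels $\lb f_O$. Step 1 gives a source $\bar x$ with $\|\bar x-y\|\le R+\vr$ and $\|\pi_O(\bar x-y)\|\le\vr^5+\vr$. By the choice of $g$ it is good. So the label $\lb{out}$ lies in $\bar x+A^O(a)$ for some $a$, and $(\bar x,a)\in\cF_j$. The ball $B(y,2\vr^2)$ lies in the $I$-zone of $x$ and in the $O$-zone of $\bar x$. Therefore every label $\lb{pair}$ in $B(y,\vr^2)$ proposes the corresponding field of the word $[k,\bar x-x,a,b]$. The site $y$ sees an accepting label $\lb{tab}(k,\dots)$. Its iterated witnesses stay in $B(y,\vr^2)$, since there are only $\vr^{1/2}$ rows. By induction on the row, their values are those of the true computation of $\lb M$ on this word. So $\lb M$ accepts, and $(\bar x-x,a)\in E_j(b,k)$ by Lemma \ref{lem:machine}.

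The first case occurs only for sensors. The second does not occur for sensors, whose tests are empty. This proves (i).

\smallskip\noindent\emph{Step 5: proof of (ii).} The hypothesis gives $y\notin\Phi_j\cup\Phi_{j+1}$, and we take $x^*=y$. The site $y$ sees some $\lb f_\kappa$, and $\kappa\ne B$ by Step 3. Step 1 gives a source $x$, necessarily good, whose $\kappa$-zone contains $y$. Follow the first test of $\lb f_\kappa$ down to a site $\bar y$ where the counter is $0$. The sites visited with positive counter lie in $x+A^\kappa$ by Step 2, so we never leave the zone. The sensor seen from $\bar y$ gives a seed within $\vr$ of $\bar y$, which must be $x$. The label $\lb{out}$ seen from $\bar y$ is then within $2\vr$ of $x$, so it lies in $x+A^O(\star)$. Hence $(x,\star)\in\cF_j$.
\end{proof}

Let $\Delta_j$ be the set of $z$ such that $B(z,200R_j)$ contains a bad source of level $j$ or a point of $Y_{j+1}$. Then for every $j$
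\begin{equation}\label{eq:sparse}
S\subset\Delta_0\cup\dots\cup\Delta_j\cup(Y_j+\Lambda_j).
\end{equation}
Indeed, let $z\in S$ lie outside $\Delta_0\cup\dots\cup\Delta_j$. It is blocked, so it is within $w_0$ of a site $x^{(0)}$ with $(x^{(0)},\star)\in\cF_0$. Since $3R_{i-1}\le r_{i-1}^2$, Proposition \ref{prop:sound}(ii) gives successively sites $x^{(i)}$, $i\le j$, with $(x^{(i)},\star)\in\cF_i$ and $z-x^{(i)}\in\Lambda_i\cap B(3R_i)$.

\subsection{Conclusion}
Let $\ell_j=3000R_j$. The set $\Delta_j$ has radius $\ell_j/10$, and by Lemma \ref{lem:rare} it meets $B(3\ell_j)$ with probability at most $1/r_j$. Let $\cE_j(x)$ be the event that $\Delta_0\cup\dots\cup\Delta_j$ contains a path with steps at most $r_0$ from $B(x,\ell_j)$ to the complement of $B(x,2\ell_j)$. It is determined by $\eta$ in $B(x,3\ell_j)$. We claim that
\begin{equation}\label{eq:cross}
\mu(\cE_j(0))\le2/r_j .
\end{equation}
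This is clear for $j=0$. Suppose that $\cE_{j+1}(0)$ occurs and $\Delta_{j+1}$ misses $B(3\ell_{j+1})$. Round the path to the lattice $\ell_j\Z^d$ and erase loops. We obtain a self-avoiding path of $k=\ell_{j+1}/(2\ell_j)$ points of this lattice, with steps of norm $\ell_j$, at each of which $\cE_j$ occurs. At least $k/13^d$ of these events are independent. Hence
\[
\mu(\cE_{j+1}(0))\le1/r_{j+1}+(3\ell_{j+1})^d\,3^{dk}\,(2/r_j)^{k/13^d}\le2/r_{j+1},
\]
which proves \eqref{eq:cross}.

Now apply the bootstrap map only at the sites of $B(\ell_{j+1})$. After at most $t_j=|B(\ell_{j+1})|$ steps it stops at a set $S$, and $\tau>t_j$ implies $0\in S$. We use \eqref{eq:sparse} at level $j+1$, with $\Phi_0$ the complement of $B(\ell_{j+1})$. In view of the radii, inside $B(3\ell_j)$ the right side of \eqref{eq:sparse} is the same as for $\Phi_0=\emptyset$. If $0\in S$, Definition \ref{def:model}(a) gives a path in $S$ with steps at most $r_0$ from $0$ to the complement of $B(2\ell_j)$. So either $\cE_j(0)$ occurs, or $B(3\ell_j)$ meets $\Delta_{j+1}$ or $Y_{j+1}+\Lambda_{j+1}$. Therefore
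\[
\mu(\tau>t_j)\le\frac2{r_j}+\frac1{r_{j+1}}+|B(3\ell_j)|\,r_{j+1}^{0.51d-0.85d}\le\frac4{r_j}.
\]
Since $t_{j+1}\le r_j^{2dK^2}$, the upper bound in \eqref{eq:main} follows. \qed

\section{Proof of the lower bound}\label{sec:lower}

In this section $p=p_0^{1.01}$, so that $p^s\ge r_0^{-0.89d}$.

\subsection{Working sites}
Let $W_0$ be the set of $x\in\eta\ominus P$ such that $\eta$ meets $x+G_a$ for every $a\in\cA_0$. A \emph{hole} of level $j$ is a cube of side $r_j^{0.93}$ disjoint from $W_j$. For $j\ge1$, let $W_j$ be the set of $x\in W_{j-1}\ominus Q_{j-1}$ such that no hole of level $j-1$ meets $x+(A^I_j\cup A^O_j)$. The set $W_j$ is increasing in $\eta$ and has radius $R_j$. It is contained in $W_{j-1}$ because $0\in Q_{j-1}$.

\begin{Lemma}\label{lem:work}
For every $j$, $\mu(0\in W_j)\ge2r_j^{-0.9d}$.
\end{Lemma}

\begin{proof}
Let $\epsilon_j$ be the probability that a given cube of side $r^{0.93}$ is a hole. We prove the bound together with $\epsilon_j\le r^{-3Kd}$, by induction. We have $\mu(0\in W_0)\ge p^s(1-\vr^n(1-p)^\vr)$, which is enough. For $j\ge1$, the Harris inequality gives
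\[
\mu(0\in W_j)\ge\mu(0\in W_{j-1})^K\,(1-R^d\epsilon_{j-1})\ge2r^{-0.9d}.
\]

Call \emph{candidates} the points of $W_0$ if $j=0$, and the points of $W_{j-1}\ominus Q_{j-1}$ if $j\ge1$. They form a set of radius $w$ and density at least $r^{-0.9d}$. Along the diagonal of the given cube choose $N$ subcubes of side $r^{0.92}$, whose projections on each axis are at least $r^{0.92}$ apart. Each contains $r^{0.91d}$ sites at mutual distances more than $2w$. So all of them contain a candidate, except with probability $N\exp(-r^{0.01d})$. This bounds $\epsilon_0$.

Let $j\ge1$, and suppose that each subcube contains a candidate but the cube is a hole. Then an arm of each of these $N$ candidates meets a hole of level $j-1$. For $N/2$ of them the arm is of the same kind. The corresponding holes are more than $\vr^3$ apart in the thin coordinates, so they occur independently. Thus
\[
\epsilon_j\le N\exp(-r^{0.01d})+\bigl((3R)^d\epsilon_{j-1}\bigr)^{N/2}\le N\exp(-r^{0.01d})+r^{-dN/2}\le r^{-3Kd}.\qedhere
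\]
\end{proof}

\subsection{Building a blocked set}
Let $\sigma_j=r_j^{0.95}$. The \emph{support} of a state is the set of sites carrying a label.

\begin{definition}
A \emph{scheme} of level $j$ is a state whose support $U$ is contained in $W_j$, and in which every site of $U$ carries $\star$. It is \emph{complete} at $x\in U$ if:
\begin{enumerate}[\rm(C1)]
\item for every test of every non-sensor label carried by $x$, there is a cube of side $\sigma_j$ which contains no hole and all of whose points in $W_j$ are witnesses at $x$;
\item every sensor $\lb s(i,\zeta)$ carried by $x$ points at $X_i$ for some $X\in B(x,D)$ with $X+Q\subset U$;
\item $U$ contains a site $x^+$ within $3\sigma_j$ of $x+(r/2)e_0$.
\end{enumerate}
\end{definition}

By (C1), each test has, for every $g$, a witness $x+v$ with $v_1$ in the middle third of one of the intervals forming $V_g$.

\begin{Proposition}\label{prop:build}
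Let $j\ge1$, and let $\cF$ be a scheme of level $j$ with support $U$, complete outside a set $T$. Then there is a scheme of level $j-1$ which is complete outside $\bigl(T\cup(T+r\vr e_0)\bigr)+B(r/2)$, and whose support contains $U$ and meets $B(x-re_0,\vr)$ for each $x\in U$.
\end{Proposition}

\begin{proof}
Let $\sigma=\sigma_{j-1}$ and partition $\Z^d$ into the cubes of side $\sigma$ of a grid, called \emph{blocks}. Blocks at sup-distance one are \emph{adjacent}. A \emph{column} is a maximal family of blocks differing only in height. Blocks contained in an arm of a point of $U$ contain no hole of level $j-1$.

\smallskip\noindent\emph{The support.} Fix $x\in U$, and put $x^+=x$ if $x\in T$. Let $c^O$ be the column through $x$, and $c^I$ the column through $(x_0,(x^+)',x'')$. Let $H^O=x_0+r\vr$ and $H^I=H^O+r/4$. The region $\cR^\kappa(x)$ consists of the blocks contained in $x+A^\kappa$ which lie below height $H^\kappa-\vr\delta$, where $\delta$ is the number of steps from their column to $c^\kappa$. Since $\vr\delta\le5r\vr/\sigma$, the region contains every block of the arm below height $x_0+4r$. It is connected, with graph diameter less than $r\vr$. The new support $U'$ is the set of points of $W_{j-1}$ in all these regions. It contains $U$ and meets each $B(x-re_0,\vr)$.

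To check (C3) at a site $y$ of $\cR^\kappa(x)$, it suffices to find a block of some region at height $y_0+\vr/2$, in the column of $y$ or an adjacent one. If $y$ is not in $c^\kappa$, move one column towards $c^\kappa$; the block found there is in $\cR^\kappa(x)$. If $y$ is in $c^\kappa$, stay in this column. The column $c^I$ is at most $4\sigma_j/\sigma$ steps from those through $x$ and $x^+$, and $4\vr\sigma_j/\sigma\le r/10$. So if $\kappa=O$, the block is in $\cR^I(x)$. If $\kappa=I$, it is in $\cR^I(x)$ unless $y_0>H^I-\vr$, and in that case it is in $\cR^O(x^+)$ provided that $x\notin T$. Thus (C3) can fail only within $r/2$ of $T+r\vr e_0$.

\smallskip\noindent\emph{The labels.} To put a label on a block means to give it to every $y\in W_{j-1}$ in the block. The new scheme is the union of all labels put below.
\begin{enumerate}[(1)]
\item For $x\in U$, put $\star$ and all $\lb f_\kappa(i,y_i-x_i,h)$ on each block of $\cR^\kappa(x)$, where $h$ is its graph distance in the region from the block of $x$. Put all sensors $\lb s(i,y_i-x_i)$ on the block of $x$. They satisfy (C2) with $X=x$, because $x+Q_{j-1}\subset W_{j-1}$ lies in $\cR^O(x)$.

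\item For $(x,b)\in\cF$, the \emph{junction} is the block containing $x+(0,\vr^3b,\vr^3b)$. Put on it all $\lb{diag}(l,b_l)$ and all $\lb{all}(e)$. Put $\lb{out}(h)$ on each block contained in $x+(A^O(b)\cap B(3r))$, where $h$ is its graph distance from the junction. For $b=\star$ the junction is the block of $x$, as the labels with counter $0$ in (1) require.

\item Let $(x,b)\in\cF$ with $x\notin T$ and $b$ not a sensor. For each $(k,g)$ choose $(\bar x,a)\in\cF$ with $(\bar x-x,a)\in E_j(b,k)$ and $\bar x_1-x_1$ in a middle third of $V_g$. The \emph{entry} is the block containing $(x_0,\bar x'+\vr^3a,x''+\vr^3b)$. It lies in $x+A^I(b)$ and carries a label $\lb{out}$ of $(\bar x,a)$. Its points satisfy $y_1-x_1\in V_g$. Put on it all $\lb{pair}(i,y_i-x_i,y_i-\bar x_i)$ and the labels $\lb{tab}(k,\dots)$ of the computation on $[k,\bar x-x,a,b]$, which accepts by Lemma \ref{lem:machine}. Put $\lb{in}(k,g,h)$ on each block contained in $x+(A^I(b)\cap B(3r))$, where $h$ is its graph distance from the entry.

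\item Let $(x,b)\in\cF$ with $x\notin T$ and $b=\lb s(i,\zeta)$, and take $X$ from (C2). The entry is now the block containing $(X_0,X',x''+\vr^3b)$, which lies in $x+(A^I(b)\cap B(2D))$. Put all $\lb p(l,y_l-X_l)$ on the block of $X$. Their tests are met by the sensors on the blocks of $X+Q$, since $X+Q\subset U$. Put $\lb f_B(i,y_i-X_i,h)$ on the $h$-th block of a shortest path in $\cR^O(X)$ from the block of $X$ to the entry, along which only the last $n$ coordinates change, monotonically. Put $\lb{read}(i,\zeta,y_i-x_i)$ on the entry. For all $(k,g)$, put $\lb{in}(k,g,h+1)$ on the same blocks as in (3), with $h$ the graph distance from the entry.
\end{enumerate}
Points of equal or adjacent blocks are neighbors. So (C1) holds for each test that asks for a smaller counter, with the cube being the preceding block. For $\lb p$ it was checked in (4). For every other test it holds with the cube being the block itself. The only exceptions are the labels $\lb{all}(e)$ at the junctions of sites of $T$, and these are within $r/2$ of $T$.
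\end{proof}

\subsection{Conclusion}
Let $J\ge1$ and suppose that $0\in W_J$. Start from the scheme $\{(0,\star)\}$ of level $J$ with $T=\{0\}$, and apply Proposition \ref{prop:build} $J$ times. After the first step the support contains a site $y\in B(-r_Je_0,r_{J-1})$, at distance at least $r_J/2-r_{J-1}$ from the exceptional set. The remaining steps keep $y$ in the support and enlarge the exceptional set by at most $r_{J-1}^2$. We obtain a scheme $\cF$ of level $0$, with support $U\ni y$, which is complete throughout $B(y,r_J/3)$. Let
\[
S=\bigcup_{x\in U}(x+P)\ \cup\bigcup_{(x,a)\in\cF}\bigl(\eta\cap(x+G_a)\bigr)\ \subset\ \eta .
\]
Every pair of $\cF$ is lit in $S$, because $U\subset W_0$. By (C1) and (C2), it is supported in $S$ if the scheme is complete at its site. Together with (C3), this shows that every site of $S\cap B(y,r_J/4)$ is blocked in $S$.

The constraints have range $2r_0$. Hence the sites of $y+P$ remain occupied during the first $r_J/(10r_0)$ iterations of the bootstrap map. By Lemma \ref{lem:work} and a union bound over $y$,
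\[
\mu\bigl(\tau>r_J/(10r_0)\bigr)\ge\frac{r_J^{-0.9d}}{|B(r_{J-1})|}\ge r_J^{-d}.
\]
Since $r_{J+1}=r_J^K$, the lower bound in \eqref{eq:main} follows, and Theorem \ref{thm:main} is proved. \qed

\section{Some further observations}

\subsection{The role of orientation}
The model has cyclic dependencies. The position labels on an arm need the output at the seed, and this output needs inputs collected along the arm. By \cite{H22} the absence of an orientation is unavoidable: no oriented model satisfies \eqref{eq:main} on an interval of densities.

\subsection{Low dimensions}
We have not optimized the dimension, but the proof as it stands needs it to be large. The labels of one level must count the steps across an arm of the next level, and they must fit in the thin coordinates of an arm. We do not know whether $\tilde q_c=q_c$ for all models in $\Z^2$, the setting of \cite{H21}. Schonmann's question for nearest neighbor constraints also remains open.

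\end{document}
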